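\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bk}{\boldsymbol\kappa}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bmm}{\boldsymbol m}
\newcommand{\pFq}[5]{\,{}_{#1}F_{#2}\left(\begin{matrix}#3\\#4\end{matrix};#5\right)}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\top}{\mathsf T}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A dual basis for Bessel mixed-type orthogonality]
{A Dual Basis for Bessel Multiple Orthogonal Polynomials of Mixed Type}
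\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of Ma\~nas's theorem on the explicit Bessel
multiple orthogonal polynomials of mixed type. It covers both hypergeometric
polynomial vectors, with their degree bounds, orthogonality, and normalizing
constants, for all balanced index pairs with a near-diagonal row multi-index
and all admissible regular parameters.

Up to a Gamma factor, the moments are values of rational functions. These
functions have a dual system, with respect to a sum of residues, which is
found by inspection. The coefficients of the \(B\)-vector are then the
coordinates of a single rational function, and the reconstruction of simple
fractions used in earlier proofs is not needed. The two normalizing constants
are a residue and a value of the same quotient. Weak normality and a criterion
for strong normality follow in a few lines.
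\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bessel polynomials of Krall and Frink \cite{KF} are orthogonal for a
bilinear pairing on the unit circle whose moments are reciprocals of Gamma
values. Extensions to several weights were given by Aptekarev, Branquinho, and
Van Assche \cite{ABV} and by Wolfs \cite{Wolfs}. Ma\~nas \cite{Manas} realized
these two systems as the one-row and one-column cases of a \(q\times p\)
matrix of weights, in the setting of multiple orthogonality of mixed type
\cite{DK}. The main result of that paper, \cite[Theorem~4.1]{Manas}, expresses
the two associated polynomial vectors through terminating hypergeometric
series and evaluates their normalizing constants. The explicit recurrence
coefficients and bidiagonal factors obtained there are computed from it.
Related Jacobi and Laguerre systems are treated in \cite{ManasJL}.

The difficult half of the theorem concerns the \(B\)-vector. Its moments are
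encoded by a rational function \(R\), and the polynomial components have to be
recovered from \(R\). The earlier proofs split \(R\) into simple fractions and
rebuild each fraction from the moments. For one column, Wolfs derives and
iterates a recurrence between series \cite[Section~2.2]{Wolfs}, in the
Jacobi-like setting. Ma\~nas proves a barycentric identity in two variables
and a limiting case of it, adjusts the ranges of a double sum, and regroups
its terms so that it telescopes \cite[Lemma~4.3]{Manas}. The monic
normalization is then extracted from the resulting formula by a further
computation.

The present proof takes the coordinates of \(R\) directly, by means of a dual
basis. In the notation of Section~\ref{sec:framework}, the moments are
governed by the functions \(\phi_{j,d}\) below, and the dual functions are the
\(\psi_{j,d}\):
\begin{equation}\label{eq:phi-psi}
\phi_{j,d}(t)\coloneqq\frac{(t+\ba)_d}{(t+\bb)_d}\,\frac1{t+b_j+d},
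\qquad
\psi_{j,d}(t)\coloneqq\frac{(t+\bb)_{d+1}}{(t+\ba)_{d+1}}\,
\frac{\omega_j}{t+b_j+d},
\end{equation}
where \(\omega_j\coloneqq(\ba-b_j)_1/(\bb^{*j}-b_j)_1\). The pairing is the
sum of the residues over the set \(Y\) of poles of \(R\). An off-diagonal
product \(\phi\psi\) either has no pole in \(Y\), or has all its poles in
\(Y\) and is \(\mathrm O(t^{-2})\) at infinity. In both cases the sum is zero.
This observation replaces the reconstruction step, and no summation identity
or recurrence for simple fractions has to be established.

Several ingredients come from earlier work. The factorization of the moments
through \(\phi_{j,d}\), and the role of near-diagonality, are due to Wolfs
\cite[Section~2.1]{Wolfs}. The function \(R\) is the one used in \cite{Manas},
and the values of \(\psi_{j,d}\) on \(Y\) already occur as coefficients in the
formulas of both papers. For the \(A\)-vector, the residue argument of
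\cite{Manas} is retained in a shorter form; see also
\cite[Proposition~3.2]{KZ}, \cite[Section~2.3]{Wolfs}, and
\cite{BDFMW,BDFM}. The alternative between all poles and no poles is the
classical argument for the biorthogonality behind Newton and rational
interpolation series \cite{Walsh}. The contribution here is to recognize a
dual pair of this kind in \eqref{eq:phi-psi} and to derive the theorem from
it. No result of the cited works is assumed.

Section~\ref{sec:framework} states the two orthogonality problems, and
Section~\ref{sec:weights} describes the weights and their moments.
Section~\ref{sec:hyper} contains the theorem, its proof, and its consequences
for normality. Section~\ref{sec:conclusions} comments on the scope of the
argument.

\section{Mixed-type framework and notation}
\label{sec:framework}

\subsection{The two orthogonality problems}

A \(q\times p\) matrix \(C\) of weights on the unit circle \(\mathbb T\) pairs
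a row \(\mathbf B\) of \(q\) polynomials \(B^{(j)}\) with a column
\(\mathbf A\) of \(p\) polynomials \(A^{(i)}\) by
\[
\langle\mathbf B,\mathbf A\rangle\coloneqq
\oint_{\mathbb T}\mathbf B(z)C(z)\mathbf A(z)\frac{\mathrm dz}{2\pi\mathrm i}.
\]
Let \(\bn\in\N_0^p\) and \(\bmm\in\N_0^q\), with sums of entries \(|\bn|\) and
\(|\bmm|\), and let \(\be_j\) denote a standard unit row vector. The pair
\((\bn,\bmm)\) is \emph{\(A\)-balanced} if \(|\bn|=|\bmm|+1\). The
\(A\)-problem is then
\begin{equation}\label{eq:A-problem}
\deg A^{(i)}<n_i\quad\text{for all }i,
\qquad
\langle z^d\be_j,\mathbf A\rangle=0\quad\text{whenever }0\le d<m_j.
\end{equation}
The pair is \emph{\(B\)-balanced} if \(|\bmm|=|\bn|+1\). The \(B\)-problem is
then
\begin{equation}\label{eq:B-problem}
\deg B^{(j)}<m_j\quad\text{for all }j,
\qquad
\langle\mathbf B,z^k\be_i^\top\rangle=0\quad\text{whenever }0\le k<n_i.
\end{equation}
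A balanced pair is \emph{weakly normal} if the solutions form a line. It is
\emph{strongly normal} if, moreover, each component with a positive index has
the largest permitted degree in a nonzero solution. The multi-index \(\bmm\)
is \emph{near-diagonal} if \(|m_j-m_h|\le1\) for all \(j,h\).

\subsection{Notation}

The symbol \((c)_k=c(c+1)\cdots(c+k-1)\) always denotes a finite product. A
scalar added to a vector is added to every entry, and \(\bc^{*j}\) is \(\bc\)
without its \(j\)-th entry. Products are abbreviated by
\[
\Gamma(\bc)\coloneqq\prod_h\Gamma(c_h),\qquad
(\bc)_k\coloneqq\prod_h(c_h)_k,\qquad
(\bc)_{\bmm}\coloneqq\prod_h(c_h)_{m_h},
\]
and empty products equal one. The hypergeometric series with upper parameters
\(\bc\) and lower parameters \(\bc'\) is
\(\sum_{k\ge0}(\bc)_kz^k/((\bc')_k\,k!)\).

\section{The matrix of weights and its moments}
\label{sec:weights}

Fix \(0\le r<q\) and vectors \(\ba\in\mathbb C^r\), \(\bb\in\mathbb C^q\),
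\(\bk\in\mathbb C^p\). The parameters are always \emph{regular}: no two
entries of \(\bb\), and no two entries of \(\bk\), differ by an integer. The
Bessel weights of \cite{Manas}, in the form that enters the pairing, are
\[
C_{j,i}(z)\coloneqq\sum_{k=0}^\infty
\frac{\Gamma(\kappa_i+k+1+\ba)}{\Gamma(\kappa_i+k+1+\bb+\be_j)}\,z^{-k-1}.
\]
It is assumed throughout that they exist, that is,
\(\kappa_i+a_\rho+1\notin-\N_0\) for all \(i,\rho\). The series converge for
\(z\ne0\) because \(r<q\).

Put \(G(t)\coloneqq\Gamma(t+\ba)/\Gamma(t+\bb)\) and
\(x_{i,k}\coloneqq\kappa_i+k+1\). Termwise integration and the relation
\(\Gamma(t+1)=t\Gamma(t)\) give
\begin{equation}\label{eq:moments}
\langle z^d\be_j,z^k\be_i^\top\rangle
=\frac{\Gamma(x_{i,k}+d+\ba)}{\Gamma(x_{i,k}+d+\bb+\be_j)}
=G(x_{i,k})\,\phi_{j,d}(x_{i,k}),
\end{equation}
provided that the denominator of \(\phi_{j,d}\) in \eqref{eq:phi-psi} is
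nonzero at \(x_{i,k}\).

To an index pair \((\bn,\bmm)\) attach
\[
N(t)\coloneqq(\bk+1-t)_{\bn},\qquad
P(t)\coloneqq(t+\bb)_{\bmm},\qquad
R(t)\coloneqq-\frac{N(t)}{P(t)}.
\]
By regularity, \(N\) and \(P\) have simple zeros. Their zero sets are,
respectively,
\[
X\coloneqq\{x_{i,k}:0\le k<n_i\},\qquad
Y\coloneqq\{-b_j-d:0\le d<m_j\}.
\]
If \(\bmm\) is near-diagonal, then \(d<m_j\) implies \(d\le m_h\) for every
\(h\), and hence
\begin{equation}\label{eq:divides}
(t+\bb)_d\,(t+b_j+d)\ \text{ divides }\ P(t)
\qquad\text{whenever }0\le d<m_j.
\end{equation}

\section{Hypergeometric representation}
\label{sec:hyper}

\subsection{The polynomial vectors and their orthogonality}

The following conditions keep the formulas free of poles:
\begin{align}
\kappa_i+b_j+1&\notin-\N_0
&&\text{for all \(j\), whenever }n_i\ge1,\label{eq:adm-A}\\
\kappa_i+b_j+1&\notin-\N_0
&&\text{whenever }n_i\ge1\text{ and }m_j\ge1,\label{eq:adm-B}\\
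a_\rho+y&\notin-\N_0
&&\text{for all \(\rho\) and all }y\in Y.\label{eq:adm-Y}
\end{align}
Both normalizations are expressed through the numbers
\begin{equation}\label{eq:sigma}
\sigma_{j,d}\coloneqq
-\frac{(\ba-b_j-d)_d}{(\bk+b_j+d+1)_{\bn}}
\prod_{\substack{h\ne j\\ m_h=d+1}}(b_h-b_j).
\end{equation}

\begin{theorem}[Explicit \(A\)- and \(B\)-vectors; Ma\~nas]
\label{thm:main}
Let \(\bmm\) be near-diagonal and let \(\nu\ne0\).
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item Let \((\bn,\bmm)\) be \(A\)-balanced, and assume \eqref{eq:adm-A}. Put
\(A^{(i)}\coloneqq0\) if \(n_i=0\), and otherwise
\begin{equation}\label{eq:A}
A^{(i)}(z)\coloneqq\nu\,\gamma_i
\pFq{q+p}{r+p-1}
{1-n_i,\ \kappa_i+\bb+\bmm+1,\ \kappa_i-\bk^{*i}-\bn^{*i}+1}
{\kappa_i+\ba+1,\ \kappa_i-\bk^{*i}+1}{z},
\end{equation}
where
\[
\gamma_i\coloneqq(-1)^{|\bn|}
\frac{\Gamma(\kappa_i+\bb+1)}{\Gamma(\kappa_i+\ba+1)}\,
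\frac{(\kappa_i+\bb+1)_{\bmm}}
{(-1)^{n_i-1}(n_i-1)!\,(\kappa_i-\bk^{*i}-\bn^{*i}+1)_{\bn^{*i}}}.
\]
Then \(\mathbf A\) solves \eqref{eq:A-problem}. If \(d=m_j=\min_hm_h\), then
\(\langle z^d\be_j,\mathbf A\rangle=\nu\sigma_{j,d}\). In particular, the
choice \(\nu=1/\sigma_{j,d}\), whenever it is defined, makes this moment equal
to one.

\item Let \((\bn,\bmm)\) be \(B\)-balanced, and assume \eqref{eq:adm-B} and
\eqref{eq:adm-Y}. For \(0\le K<m_H\), put
\begin{equation}\label{eq:pi}
\pi_{H,K}\coloneqq
-\frac{(\bk+b_H+K+1)_{\bn}}
{(-1)^KK!\,(m_H-K-1)!\,(\bb^{*H}-b_H-K)_{\bmm^{*H}}}.
\end{equation}
Put \(B^{(j)}\coloneqq0\) if \(m_j=0\), and otherwise
\begin{multline}\label{eq:B}
B^{(j)}(z)\coloneqq\nu\Biggl[\pi_{j,0}
+\frac{(\ba-b_j)_1}{(\bb^{*j}-b_j)_1}
\sum_{H=1}^q\sum_{K=1}^{m_H-1}\pi_{H,K}
\frac{(\bb^{*j}-b_H-K)_1}{(\ba-b_H-K)_1}\\
\times\pFq{q+1}{r}{1,\ \bb-b_H-K+1-\be_j}{\ba-b_H-K+1}{z}\Biggr].
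\end{multline}
Then \(\mathbf B\) solves \eqref{eq:B-problem}. If \(d+1=m_j=\max_hm_h\), then
\(\sigma_{j,d}\ne0\), and the choice \(\nu=\sigma_{j,d}\) makes \(B^{(j)}\)
monic of degree \(d\).
\end{enumerate}
\end{theorem}

The series terminate, owing to the upper parameters \(1-n_i\) in \eqref{eq:A}
and \(1-K-\delta_{j,H}\) in \eqref{eq:B}.

\begin{remark}[Comparison with the original statement]
Admissibility in \cite{Manas} requires the finiteness of all Gamma factors in
the formulas, including those that define parameter-dependent Pochhammer
symbols. Applied to \(\gamma_i\), to \(\pi_{j,0}\), and to the factors
\((\ba-b_j)_1\) and \((\ba-b_H-K)_1\) in \eqref{eq:B}, it gives
\eqref{eq:adm-A}, \eqref{eq:adm-B}, and \eqref{eq:adm-Y}, respectively. The
normalizing constants of \cite{Manas} are
\(\nu^A=1/\sigma_{j_{\min},m_{\min}}\) and
\(\nu^B=\sigma_{j_{\max},m_{\max}-1}\), the latter after cancellation of a
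common factor \((\ba-b_{j_{\max}})_1\). Here \(j_{\min}\) is the first row at
which \(\bmm\) takes its minimum \(m_{\min}\), and \(j_{\max}\) is the last row
at which it takes its maximum \(m_{\max}\). Thus Theorem~\ref{thm:main}
contains \cite[Theorem~4.1]{Manas}.
\end{remark}

One lemma is needed. For a rational function \(f\), write
\(\mathcal S(f)\coloneqq\sum_{y\in Y}\Res_{t=y}f(t)\). Recall that the
residues of \(f\) in \(\mathbb C\) add up to zero if \(f=\mathrm O(t^{-2})\)
at infinity.

\begin{lemma}[Duality]
\label{lem:dual}
Let \(\bmm\) be near-diagonal, and assume \eqref{eq:adm-Y}. Then
\[
\mathcal S(\phi_{h,\ell}\,\psi_{j,d})=\delta_{h,j}\,\delta_{\ell,d},
\qquad h,j\in\{1,\ldots,q\},\quad 0\le\ell<m_h,\quad d\ge0.
\]
\end{lemma}

\begin{proof}
If \(\ell>d\), then
\[
\phi_{h,\ell}\,\psi_{j,d}
=\frac{\omega_j}{(t+b_h+\ell)(t+b_j+d)}\,
\frac{(t+\ba+d+1)_{\ell-d-1}}{(t+\bb+d+1)_{\ell-d-1}}.
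\]
The denominator divides \((t+\bb)_\ell(t+b_h+\ell)\), so all poles lie in
\(Y\) by \eqref{eq:divides}. The function is \(\mathrm O(t^{-2})\), and its
residues therefore add up to zero.

If \(\ell\le d\), then
\[
\phi_{h,\ell}\,\psi_{j,d}
=\frac{\omega_j}{(t+b_h+\ell)(t+b_j+d)}\,
\frac{(t+\bb+\ell)_{d+1-\ell}}{(t+\ba+\ell)_{d+1-\ell}},
\]
and the last denominator has no zero in \(Y\) by \eqref{eq:adm-Y}. Both
\(t+b_h+\ell\) and \(t+b_j+d\) are factors of the numerator. For
\((h,\ell)\ne(j,d)\) they are different factors, so both cancel and no pole in
\(Y\) remains. For \((h,\ell)=(j,d)\) a simple pole remains at \(-b_j-d\),
with residue \(\omega_j(\bb^{*j}-b_j)_1/(\ba-b_j)_1=1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By linearity, take \(\nu=1\). In both normalization statements every \(m_h\)
equals \(d\) or \(d+1\), so that
\begin{equation}\label{eq:quotient}
\frac{\phi_{j,d}(t)}{R(t)}
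=-\frac{(t+\ba)_d}{N(t)}\,
\frac{\prod_{h:\,m_h=d+1}(t+b_h+d)}{t+b_j+d}.
\end{equation}
In both, \(N(-b_j-d)=(\bk+b_j+d+1)_{\bn}\) is nonzero by hypothesis. Hence
\(\sigma_{j,d}\) is the \emph{residue} of \eqref{eq:quotient} at \(-b_j-d\) if
\(m_j=d\), and its \emph{value} there if \(m_j=d+1\).

\smallskip
\noindent\emph{Proof of \textnormal{(i)}.}
By \eqref{eq:adm-A}, the function
\[
W(t)\coloneqq-\frac1{G(t)R(t)}
=\frac{(-1)^{|\bn|}\,\Gamma(t+\bb+\bmm)}{\Gamma(t+\ba)\,(t-\bk-\bn)_{\bn}}
\]
has a simple pole at each \(x_{i,k}\in X\). Let \(c_{i,k}\) be its residue.
Deleting the factor \(t-\kappa_i-1\) from the denominator and setting
\(t=\kappa_i+1\) gives \(c_{i,0}=\gamma_i\). The ratio \(c_{i,k+1}/c_{i,k}\)
is the value at \(t=\kappa_i+k+1\) of
\[
\frac{W(t+1)}{W(t)}=\frac{(t+\bb+\bmm)_1\,(t-\bk-\bn)_1}{(t+\ba)_1\,(t-\bk)_1},
\]
and this is the ratio of consecutive coefficients in \eqref{eq:A}. Thus
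\(A^{(i)}(z)=\sum_{k<n_i}c_{i,k}z^k\).

The denominator of \(\phi_{j,d}\) has no zero in \(X\), again by
\eqref{eq:adm-A}, and both \(\phi_{j,d}\) and \(1/R\) are
\(\mathrm O(t^{-1})\). Therefore \eqref{eq:moments} gives
\[
\langle z^d\be_j,\mathbf A\rangle
=\sum_{x\in X}\Res_{t=x}\,WG\phi_{j,d}
=-\sum_{x\in X}\Res_{t=x}\frac{\phi_{j,d}}R
=\sum_{x\in\mathbb C\setminus X}\Res_{t=x}\frac{\phi_{j,d}}R.
\]
If \(d<m_j\), then \(P\phi_{j,d}\) is a polynomial by \eqref{eq:divides}, and
the last sum vanishes. If \(d=m_j=\min_hm_h\), then \eqref{eq:quotient} shows
that only the point \(-b_j-d\) contributes, and the sum is \(\sigma_{j,d}\).

\smallskip
\noindent\emph{Proof of \textnormal{(ii)}.}
The space \(V\coloneqq\{Q/P:Q\in\mathbb C[t],\ \deg Q<|\bmm|\}\) has dimension
\(|\bmm|\) and contains \(R\). By \eqref{eq:divides}, it also contains the
\(|\bmm|\) functions \(\phi_{j,d}\) with \(d<m_j\). These are independent by
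Lemma~\ref{lem:dual}, so they form a basis, and
\begin{equation}\label{eq:expansion}
R=\sum_{j=1}^q\sum_{d=0}^{m_j-1}\beta_{j,d}\,\phi_{j,d}
\end{equation}
for some numbers \(\beta_{j,d}\). Put \(\beta_{j,d}\coloneqq0\) for
\(d\ge m_j\). Then the lemma gives, for all \(d\ge0\),
\begin{equation}\label{eq:beta}
\beta_{j,d}=\mathcal S(R\psi_{j,d})
=\sum_{H=1}^q\sum_{K=0}^{m_H-1}\pi_{H,K}\,\psi_{j,d}(-b_H-K).
\end{equation}
The second equality holds because \(\psi_{j,d}\) has no pole in \(Y\) and
\eqref{eq:pi} is the value of \(-N/P'\) at \(-b_H-K\).

For the terms with \(K=0\), note that \(\phi_{H,0}=1/(t+b_H)\), so the lemma
gives \(\psi_{j,d}(-b_H)=\delta_{H,j}\delta_{0,d}\). For the terms with
\(K\ge1\), write the definition of \(\psi_{j,d}\) as
\[
\psi_{j,d}(t)=\omega_j\,\frac{(t+\bb^{*j})_1}{(t+\ba)_1}\,
\frac{(1)_d\,(t+\bb+1-\be_j)_d}{(t+\ba+1)_d\,d!}.
\]
Multiplying \eqref{eq:beta} by \(z^d\) and summing over \(d\) now gives
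exactly \eqref{eq:B}. Thus \(B^{(j)}(z)=\sum_{d<m_j}\beta_{j,d}z^d\), which
proves the degree bounds.

By \eqref{eq:adm-B}, the sets \(X\) and \(Y\) are disjoint. Hence
\eqref{eq:moments} and \eqref{eq:expansion} give
\[
\langle\mathbf B,z^k\be_i^\top\rangle=G(x_{i,k})R(x_{i,k})=0,
\qquad 0\le k<n_i.
\]
Finally, let \(d+1=m_j=\max_hm_h\). The function \(R\) has a pole at
\(-b_j-d\), and every basis function other than \(\phi_{j,d}\) is regular
there. Dividing \eqref{eq:expansion} by \(R\) and letting \(t\to-b_j-d\)
yields \(1=\beta_{j,d}\,\sigma_{j,d}\), which is the monic normalization.
\end{proof}

\subsection{Consequences for normality}

The same basis yields normality statements of the kind obtained in
\cite[Section~4.3]{Manas}. The rank argument below also appears in
\cite[Proposition~3.14]{ManasSkew}, where it rests on rational reconstruction.

\begin{corollary}[Weak and strong normality]
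Let \((\bn,\bmm)\) be balanced, with \(\bmm\) near-diagonal, and assume
\eqref{eq:adm-A} and \eqref{eq:adm-Y}. Then the pair is weakly normal. If it
is \(A\)-balanced, it is strongly normal. If it is \(B\)-balanced and
\(M\coloneqq\max_hm_h\), it is strongly normal if and only if, for each \(j\)
with \(m_j=M-1\ge1\), the divided difference of \(N(t)/(t+\ba)_{M-1}\) at the
nodes
\[
-b_j-M+2\qquad\text{and}\qquad -b_h-M+1\quad(m_h=M)
\]
is nonzero.
\end{corollary}

\begin{proof}
By \eqref{eq:divides} and Lemma~\ref{lem:dual}, the polynomials
\(P\phi_{j,d}\) with \(d<m_j\) form a basis of the polynomials of degree less
than \(|\bmm|\). Moreover, \(G/P\) is finite and nonzero on \(X\). The
\(|\bmm|\times|\bn|\) matrix of the moments \eqref{eq:moments} is therefore
equivalent to the Vandermonde matrix \([x^s]_{0\le s<|\bmm|,\,x\in X}\). It
has maximal rank, and this gives weak normality.

On the \(A\)-side, \(c_{i,n_i-1}\) is the residue at a simple pole and so is
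nonzero. On the \(B\)-side, the components with \(m_j=M\) have full degree by
Theorem~\ref{thm:main}. If \(m_j=M-1\ge1\), then
\[
R\psi_{j,M-2}=-\omega_j\,\frac{N(t)}{(t+\ba)_{M-1}}\,
\frac1{(t+b_j+M-2)\prod_{h:\,m_h=M}(t+b_h+M-1)}.
\]
By \eqref{eq:beta}, the top coefficient \(\beta_{j,M-2}\) is \(-\omega_j\)
times the stated divided difference. Finally, \(\omega_j\ne0\) by
\eqref{eq:adm-Y}.
\end{proof}

\section{Conclusions and outlook}
\label{sec:conclusions}

Both polynomial vectors are read from the rational function \(R\). The
coefficients of \(\mathbf A\) are the residues of \(-1/(GR)\) at the zeros of
\(R\), and those of \(\mathbf B\) are the sums of the residues of
\(R\psi_{j,d}\) at the poles of \(R\). Lemma~\ref{lem:dual} supplies at once
the existence of the expansion \eqref{eq:expansion}, its coefficients, the
degree bounds, and the separate constant term in \eqref{eq:B}.

The proof uses the weights only through \eqref{eq:moments}, and its estimates
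at infinity require only \(r\le q\). It therefore applies unchanged to a
pairing with these moments and \(r=q\), which is the Jacobi case of
\cite{Wolfs,ManasJL}. The restriction to near-diagonal \(\bmm\) is still
needed for \eqref{eq:divides}, and the problem of removing it, raised in
\cite{Manas}, is not addressed here.

\end{document}
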